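\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,enumitem}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathfrak{H}}
\renewcommand{\H}{\mathrm{H}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\Cor}{\operatorname{Cor}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Spec}{\operatorname{Spec}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
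\numberwithin{equation}{section}

\begin{document}
\title[Admissibility over function fields of surfaces]{On the admissibility of finite groups over function fields of surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $k$ be an algebraically closed field and $K$ the function field of a surface over $k$. A finite group is admissible over $K$ if it is the Galois group of a maximal subfield of a $K$-central division algebra. Harbater, Hartmann and Krashen showed that a group of order invertible in $k$ which is admissible over $k(x,y)$ has abelian Sylow subgroups of rank at most two. We prove the converse, over every such $K$, outside of two explicit families of groups. A solvable group with such Sylow subgroups is admissible provided that no Sylow normalizer acts on the corresponding Frattini quotient of rank two both irreducibly and with nontrivial determinant. Over the complex numbers, we use symmetric Hilbert modular surfaces to show that $\PSL_2(p)$ is admissible for eighteen primes $p$, and we treat the groups which have these as composition factors. We also determine which Galois extensions of $k(x,y)$ are maximal subfields of division algebras when all of the determinants are trivial. For instance, if $p\equiv\pm3 \pmod 8$ and $p\geq 5$, then a $\PSL_2(p)$-extension has this property exactly when it does not embed in an $\SL_2(p)$-extension.
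\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $k$ be an algebraically closed field and let $K$ be a finitely generated field of transcendence degree two over $k$. Following Schacher \cite{Schacher}, a finite extension $L/K$ is \emph{adequate} if $L$ is a maximal subfield of a $K$-central division algebra. A finite group $G$ is \emph{admissible} over $K$ if there is an adequate Galois extension of $K$ with group $G$. Equivalently, some $G$-crossed product with centre $K$ is a division algebra. Schacher's problem is to determine the admissible groups of a given field, see \cite[\S 11]{ABGV}. Throughout, the order of $G$ is invertible in $k$.

For rational surfaces, the ramification of Brauer classes, together with de Jong's period-index theorem, imposes a strong restriction.

\begin{theorem}[{Harbater, Hartmann and Krashen \cite[Corollary 3.8]{HHK}}]\label{HHK:theorem}
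If $G$ is admissible over $k(x,y)$, then every Sylow subgroup of $G$ is abelian of rank at most two.
\end{theorem}

Over function fields of curves over $k((t))$, the same authors prove by patching that this condition is also sufficient. Patching requires a complete base, and so it does not apply to $k(x,y)$. Our aim here is the converse of Theorem \ref{HHK:theorem}. Whether our methods apply to a given group depends on the way in which it acts on its Sylow subgroups.

\begin{defn}\label{unimodular:defn}
Let $P$ be a Sylow $\ell$-subgroup of $G$ which is abelian of rank two. Its normalizer $N_G(P)$ acts on the plane $P/\ell P$ over $\FF_\ell$. We say that $P$ is \emph{unimodular} if this representation has trivial determinant, and \emph{reducible} if this representation is reducible.
\end{defn}

If $\ell=2$, then $P$ is always unimodular. To state our main result, we also need the following set of eighteen primes:
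$$
\mathcal{P}:=\{11\}\cup\{p \text{ prime} : p\equiv 5 \bmod 8,\ p\leq 317,\ p\neq 277\}.
$$

\begin{theorem}\label{main:theorem}
Let $K$ be the function field of a surface over $k$. Let $G$ be a finite group, of order invertible in $k$, whose Sylow subgroups are abelian of rank at most two. Suppose that:
\begin{enumerate}[label=\textup{(\alph*)}]
\item each noncyclic Sylow subgroup of $G$ is unimodular or reducible; and
\item either $G$ is solvable, or $k=\CC$ and each nonabelian composition factor of $G$ is isomorphic to $\PSL_2(p)$ for some $p\in\mathcal{P}$.
\end{enumerate}
Then $G$ is admissible over $K$.
\end{theorem}

For example, the theorem applies to $(\ZZ/2^r)^2\rtimes\ZZ/3$, to the Frobenius groups $\FF_{\ell^2}\rtimes\ZZ/m$ with $m\mid \ell+1$, and to $A_5\times\ZZ/15$. Hypothesis (b) restricts only the prime $p$. Indeed, a nonsolvable group with such Sylow subgroups is the direct product of a group of odd order with some $\PSL_2(p)$, see Proposition \ref{nonsolvable:structure}. For simple groups we obtain:

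\begin{corollary}\label{simple:corollary}
A nonabelian finite simple group which is admissible over $\CC(x,y)$ is isomorphic to $\PSL_2(p)$ for a prime $p\equiv\pm3\pmod 8$. Conversely, $\PSL_2(p)$ is admissible over $\CC(x,y)$ for every $p\in\mathcal{P}$.
\end{corollary}

Our second result concerns individual extensions. Let $L/K$ be Galois with group $G$ and let $P\simeq\ZZ/m\times\ZZ/n$ be a noncyclic Sylow $\ell$-subgroup. By Kummer theory, $L=L^P(a^{1/m},b^{1/n})$ for some $a,b\in L^P$. Put
\begin{equation}\label{delta:defn}
\delta_P(L):=(a,b)_\ell\in\Br(L^P).
\end{equation}
This class is well defined up to multiplication by $\FF_\ell^\times$.

\begin{theorem}\label{adequacy:theorem}
Let $K=k(x,y)$. Suppose that the Sylow subgroups of $G$ are abelian of rank at most two and that the noncyclic ones are unimodular. Then a Galois extension $L/K$ with group $G$ is adequate if and only if $\delta_P(L)\neq0$ for each noncyclic Sylow subgroup $P$.
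\end{theorem}

\begin{corollary}\label{spin:corollary}
Let $p\geq5$ be a prime with $p\equiv\pm3\pmod 8$. A Galois extension of $\CC(x,y)$ with group $\PSL_2(p)$ is adequate if and only if it does not embed in a Galois extension with group $\SL_2(p)$.
\end{corollary}

Over a number field, a Galois extension is adequate as soon as each Sylow subgroup lies in the decomposition groups of two places \cite{Schacher}. Theorem \ref{adequacy:theorem} plays a similar role for $k(x,y)$. It fails without unimodularity, see Example \ref{dihedral:example}.

Theorem \ref{main:theorem} falls short of the full converse of Theorem \ref{HHK:theorem}. Over $\CC$, precisely two families of groups are not covered, and we do not know whether their members are admissible. The smallest member of each appears in the following questions.

\begin{question}
Does Theorem \ref{main:theorem} hold without hypothesis (a)? In particular, is the group $\FF_9\rtimes\FF_9^\times$, of order $72$, admissible over $\CC(x,y)$?
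\end{question}

\begin{question}
Is $\PSL_2(19)$ admissible over $\CC(x,y)$? Is $\PSL_2(p)$ admissible for infinitely many primes $p$?
\end{question}

Let us outline the proof of Theorem \ref{main:theorem}. For each prime $\ell$, we need a Brauer class which is split by $L$ and whose order is that of a Sylow $\ell$-subgroup $P$. The natural candidate is the corestriction of the symbol $(a,b)_{mn}$ from $L^P$ to $K$. It has the correct order when $P$ is unimodular and $\delta_P(L)\neq 0$. Otherwise, the conjugates of $\delta_P(L)$ may cancel. When $P$ is reducible, we therefore construct the extension and the Brauer class together. We require the last Kummer generator to be a norm from an auxiliary field, and this forces a certain symbol to descend along a cyclic extension. Ramification along a single curve then detects the order of the descended class.

For $\PSL_2(p)$, the difficulty is to find a Galois cover of a rational surface in which a Klein four-group has a fixed point. We reduce the Hilbert modular group of a real quadratic field modulo a \emph{ramified} prime. This reduction extends to the symmetric Hilbert modular group, which contains a suitable Klein four-group. The set $\mathcal{P}$ comes from the rationality theorems of Hirzebruch \cite{Hirzebruch} and of Hirzebruch and Zagier \cite{HZ}.

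To put these results in context, we recall that the solvable admissible groups over $\QQ$ were determined by Sonn \cite{Sonn}, and that infinite families of groups $\PSL_2(p)$ were shown to be admissible over $\QQ$ in \cite{KLN}. For two dimensional fields, the closest earlier work is \cite{HHK}. It was extended to complete local domains by Neftin and Paran \cite{NP} and to group orders divisible by the characteristic by Davidov \cite{Davidov}, while Reddy and Suresh \cite{RS} treat $p$-adic curves. These four articles all depend on completeness. Our way of solving split embedding problems with local conditions goes back to Saltman \cite{Saltman:generic}, and the auxiliary norm condition is in the spirit of the method of Scholz and Reichardt. The group theory is that of Taunt \cite{Taunt} and Walter \cite{Walter}.

\subsection{Notations and conventions}
All fields contain $k$ and all valuations are trivial on $k$. The orders of all finite groups, and the degrees of all symbols, are invertible in $k$. We fix a compatible system of primitive roots of unity in $k$ and use it to identify $\mu_n$ with $\ZZ/n$. The absolute Galois group of a field $E$ is $\Gamma_E$, its completion at a discrete valuation $v$ is $E_v$, and $\Br(L/E)$ is the kernel of $\Br(E)\to\Br(L)$. The letter $\ell$ denotes a prime and $|G|_\ell$ is the order of a Sylow $\ell$-subgroup of $G$. The letter $K$ always denotes the function field of a surface over $k$.

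\section{Symbols, ramification and decomposition groups}

We refer to \cite{GS} and \cite{Saltman:lectures} for the standard facts which are recalled in this section.

\subsection{Symbols and ramification}
For $a,b\in E^\times$, let $(a,b)_n\in\Br(E)$ be the class of the symbol algebra of degree $n$. It is bimultiplicative, and it is alternating because $-1$ is an $n$th power. Furthermore,
\begin{equation}\label{symbol:relation}
m\,(a,b)_{mn}=(a^m,b)_{mn}=(a,b)_n.
\end{equation}

Let $v$ be a discrete valuation of $E$ with uniformizer $t$ and residue field $\kappa$. The ramification map
$$
\partial_v\colon \Br(E)[n]\to\H^1(\kappa,\ZZ/n)=\kappa^\times/\kappa^{\times n}
$$
sends $(a,t)_n$, for a unit $a$, to the class of $\bar a^{\pm1}$. If $w$ extends $v$ to a finite extension $E'$, with ramification index $e$, then
\begin{equation}\label{ramification:pullback}
\partial_w(\alpha_{E'})=e\cdot\Res\,\partial_v(\alpha),
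\end{equation}
by \cite[Theorem 10.4]{Saltman:lectures}. Let $n$ be a power of $\ell$. Since $\kappa$ contains $k$, an element of $\kappa^\times$ which is not an $\ell$th power has order $n$ modulo $n$th powers. Thus:
\begin{equation}\label{symbol:order}
\text{if $a$ is a unit and $\bar a\notin\kappa^{\times\ell}$, then $(a,t)_n$ has order $n$.}
\end{equation}

\subsection{Corestriction and adequacy}
Let $L/K$ be Galois with group $G$ and let $M=L^P$ for a subgroup $P$. The group $\Br(L/M)=\H^2(P,L^\times)$ is killed by $|P|$, and $\Cor_{M/K}$ maps it into $\Br(L/K)$. For a discrete valuation $v$ of $K$ and $\beta\in\Br(M)$, we have
\begin{equation}\label{corestriction:local}
(\Cor_{M/K}\beta)_{K_v}=\sum_{w\mid v}\Cor_{M_w/K_v}(\beta_{M_w}).
\end{equation}
The same formula holds for the cohomology of finite Galois modules and for any finite separable extension $M/K$.

\begin{lemma}\label{adequate:lemma}
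The extension $L/K$ is adequate if and only if, for every $\ell$, the group $\Br(L/K)$ has an element of order $|G|_\ell$.
\end{lemma}

\begin{proof}
The sum of such elements has order $|G|$. It is the class of a crossed product of degree $|G|$ which contains $L$. As the period divides the index, this crossed product is a division algebra. Conversely, a division algebra with maximal subfield $L$ is split by $L$ and has index $|G|$. Its period is also $|G|$. Indeed, by \cite{deJong}, period and index agree over $K$ for classes of period invertible in $k$.
\end{proof}

\subsection{Curves with a prescribed decomposition group}
The following consequence of Bertini's theorem takes the place of the Chebotarev density theorem.

\begin{lemma}\label{chebotarev:lemma}
Let $L/K$ be a finite Galois extension and let $D$ be a subgroup of its Galois group. There is a discrete valuation $v$ of $K$, whose residue field is the function field of a curve over $k$, which is unramified in $L$ and has $D$ as a decomposition group.
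\end{lemma}

\begin{proof}
Choose a smooth affine model $X$ of $K$ whose normalization $Y$ in $L$ is \'etale over $X$, and put $Z=Y/D$. Let $z_1,\dots,z_d\in Z$ be the points above a closed point $x\in X$. Embed $Z$ in an affine space and let $C\subseteq Z$ be cut out by a general quadric through $z_1$. Then $C$ is smooth at $z_1$ and misses $z_2,\dots,z_d$. The quadrics through $z_1$ define a morphism on $Z\setminus\{z_1\}$ with two dimensional image. So the preimage $\widetilde C$ of $C$ in $Y$ is irreducible, by Bertini's theorem \cite[Th\'eor\`eme 6.3]{Jouanolou}.

The fibre over $x$ of the finite morphism $C\to X$ is a single reduced point. Hence $C$ is birational to its image, and we let $v$ be the valuation of this image. The stabilizer of $\widetilde C$ contains $D$, and its order is $[k(\widetilde C):k(C)]=|D|$.
\end{proof}

In the situation of Lemma \ref{chebotarev:lemma}, the field $M=L^D$ has a place $w_0\mid v$ with $M_{w_0}=K_v$. Moreover, $L\otimes_M K_v$ is an unramified field extension of $K_v$ with group $D$. We call $w_0$ the \emph{distinguished place}, and we embed $\Gamma_{K_v}$ in $\Gamma_M$ accordingly. The residue field of $v$ contains elements which are not $\ell$th powers, for instance functions with a simple zero.

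\subsection{Approximation by corestrictions}
We need to realize local cohomology classes by global classes which come from a given extension of $K$.

\begin{lemma}\label{approximation:lemma}
Let $A$ be a finite abelian $\ell$-group on which $\Gamma_K$ acts through a quotient of order prime to $\ell$. Let $v$ be a discrete valuation of $K$ and let $E/K$ be a finite separable extension which admits a $K$-embedding in $K_v$. Then the composition
$$
\H^1(E,A)\xrightarrow{\ \Cor\ }\H^1(K,A)\longrightarrow\H^1(K_v,A)
$$
is surjective.
\end{lemma}

\begin{proof}
Let $E'/E$ be a Galois extension, of degree prime to $\ell$, over which the action on $A$ is trivial. By Kummer theory and weak approximation, the map
$$
\H^1(E',A)\to\prod_{w\mid v}\H^1(E'_w,A)
$$
is surjective. For one of the places $w$, the degree $[E'_w:K_v]$ is prime to $\ell$. For this place, $\Cor\colon \H^1(E'_w,A)\to\H^1(K_v,A)$ is surjective. Prescribing the zero class at the other places and using \eqref{corestriction:local}, we see that $\H^1(E',A)$ maps onto $\H^1(K_v,A)$. This map factors through $\H^1(E,A)$.
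\end{proof}

\section{Unimodular Sylow subgroups and a criterion for adequacy}

In this section, we fix a Galois extension $L/K$ with group $G$.

\subsection{Corestriction of symbols}
We first treat the Sylow subgroups for which no special choice of $L$ is required.

\begin{proposition}\label{transfer:prop}
Let $P$ be a Sylow $\ell$-subgroup of $G$. Suppose that one of the following holds:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $P$ is cyclic; or
\item $P$ is abelian of rank two, it is unimodular, and $\delta_P(L)\neq0$.
\end{enumerate}
Then $\Br(L/K)$ has an element of order $|P|$.
\end{proposition}

\begin{proof}
Put $M=L^P$. For (a), we may assume that $m=|P|>1$. Apply Lemma \ref{chebotarev:lemma} with $D=P$. We can write $L=M(a^{1/m})$, where $a$ is a unit at the distinguished place $w_0$ and its residue is not an $\ell$th power. Choose $f\in M^\times$ which is a uniformizer at $w_0$ and an $m$th power in the other completions of $M$ above $v$. The class $\Cor_{M/K}(a,f)_m$ lies in $\Br(L/K)$ and is killed by $m$. By \eqref{corestriction:local} and \eqref{symbol:order}, its image in $\Br(K_v)$ has order $m$.

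For (b), write $L=M(a^{1/m},b^{1/n})$ with $mn=|P|$. By bimultiplicativity, $L$ splits $(a,b)_{mn}$. So
$$
\alpha:=\Cor_{M/K}(a,b)_{mn}
$$
lies in $\Br(L/K)$ and is killed by $mn$. By \eqref{symbol:relation}, we have $(mn/\ell)\alpha=\Cor_{M/K}\delta_P(L)$. It remains to show that this class is nonzero.

The class $\delta_P(L)$ is the image in $\H^2(P,L^\times)$ of a class
$$
\omega\in\H^2(P,k^\times)=\operatorname{Hom}(\textstyle\bigwedge^2P,k^\times)
$$
which is inflated from $P/\ell P$. Namely, $\omega$ is the cup product of the two Kummer characters of order $\ell$. By unimodularity, $N_G(P)$ fixes $\omega$. A proper subgroup of $P$ has cyclic image in $P/\ell P$, and so $\omega$ restricts to zero on it. In the double coset formula, therefore, only the cosets in $N_G(P)$ contribute:
$$
\Res^G_P\Cor^G_P\,\omega=[N_G(P):P]\,\omega.
$$
Hence $(\Cor_{M/K}\delta_P(L))_M=[N_G(P):P]\,\delta_P(L)$. This is nonzero since the index is prime to $\ell$.
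\end{proof}

\subsection{The criterion}
The necessity in Theorem \ref{adequacy:theorem} follows from the argument of \cite[Theorem 3.3]{HHK}, which we include.

\begin{proof}[Proof of Theorem \ref{adequacy:theorem}]
Sufficiency follows from Proposition \ref{transfer:prop} and Lemma \ref{adequate:lemma}.

Conversely, suppose that $L/K$ is adequate and let $P$ be a noncyclic Sylow $\ell$-subgroup. By Lemma \ref{adequate:lemma}, there is $\alpha\in\Br(L/K)$ of order $|P|$. An $\ell$-primary class over $k(x,y)$ which is unramified on the affine plane is zero. So $\partial_v(\alpha)$ has order $|P|$ for some $v$. Since $[L^P:K]$ is prime to $\ell$, there is a place $w\mid v$ of $M=L^P$ whose local degree is prime to $\ell$. By \eqref{ramification:pullback}, the character $\chi=\partial_w(\alpha_M)$ also has order $|P|$.

Let $I\subseteq D\subseteq P$ be the inertia and decomposition groups of $w$ in $L$. Since $\alpha_L=0$, equation \eqref{ramification:pullback} shows that $|I|\chi$ is a character of $D/I$. Its order is $|P|/|I|$. Therefore $D=P$ and $P/I$ is cyclic. As $I$ is cyclic too, its image in $P/\ell P$ is a line. It follows that $M_w(a^{1/\ell},b^{1/\ell})$ has both ramification index and residue degree equal to $\ell$ over $M_w$. So the subgroup of $M_w^\times/M_w^{\times\ell}$ generated by $a$ and $b$ has a basis which consists of a uniformizer and a unit whose residue is not an $\ell$th power. Now \eqref{symbol:order} gives $\delta_P(L)\neq0$.
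\end{proof}

\begin{proof}[Proof of Corollary \ref{spin:corollary}]
The Sylow subgroups of $\PSL_2(p)$ of odd order are cyclic. A Sylow $2$-subgroup $P$ is a Klein four-group, and its preimage in $\SL_2(p)$ is a quaternion group. In particular, the extension $\SL_2(p)\to\PSL_2(p)$ does not split, and so every lift of $\Gamma_K\to\PSL_2(p)$ is surjective. The obstruction to lifting lies in $\Br(K)[2]$, which injects into $\Br(L^P)$. Its image is the obstruction to embedding $L=L^P(\sqrt a,\sqrt b)$ in a quaternion extension of $L^P$. This is
$$
(a,a)_2+(a,b)_2+(b,b)_2=\delta_P(L).
$$
Now apply Theorem \ref{adequacy:theorem}.
\end{proof}

The next example shows that Theorem \ref{adequacy:theorem} needs the hypothesis of unimodularity.

\begin{example}\label{dihedral:example}
Let $\ell$ be odd and let $\zeta$ be a primitive $\ell$th root of unity. Let $G$ be the group of automorphisms of $L=k(x,y)$ generated by
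$$
(x,y)\mapsto(\zeta x,y),\qquad (x,y)\mapsto(x^{-1},y),\qquad (x,y)\mapsto(x,\zeta y).
$$
It is the product of a dihedral group of order $2\ell$ with $\ZZ/\ell$. Its fixed field is $K=k(X,Y)$, where $X=x^\ell+x^{-\ell}$ and $Y=y^\ell$. For the Sylow $\ell$-subgroup $P$, we have $\delta_P(L)=(x^\ell,y^\ell)_\ell\neq0$.

Let $\alpha\in\Br(L/K)$ be $\ell$-primary and let $\chi$ be its ramification along a curve in $\Spec k[X,Y]$. If the curve is not $Y=0$, then its ramification index in $L$ is $1$ or $2$. By \eqref{ramification:pullback}, $\chi$ is then a character of a subquotient of $G$, and so $\ell\chi=0$. Along $Y=0$, the ramification index is $\ell$, and $\ell\chi$ is an $\ell$-primary character of the dihedral group. Again $\ell\chi=0$. Thus $\ell\alpha$ is unramified on the affine plane, and so it is zero. By Lemma \ref{adequate:lemma}, the extension $L/K$ is not adequate.
\end{example}

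\section{Split embedding problems and descent of Brauer classes}

In this section, $L'/K$ is a Galois extension with group $H$, and $A$ is a finite abelian $\ell$-group with an action of $H$. We regard $A$ as a $\Gamma_K$-module through the projection $\pi\colon\Gamma_K\to H$. A cocycle $\xi$ with values in $A$ determines a homomorphism
$$
(\xi,\pi)\colon\Gamma_K\to A\rtimes H.
$$
If $\xi$ maps $\Gamma_{L'}$ onto $A$, then this homomorphism is surjective. In that case, it defines a Galois extension $L_\xi/K$ with group $A\rtimes H$ which contains $L'$.

\subsection{Unimodular kernels}
Here, it is enough to impose one local condition on $\xi$.

\begin{proposition}\label{unimodular:step}
Suppose that $A$ has rank two, that $|H|$ is prime to $\ell$, and that $H$ acts on $A/\ell A$ with trivial determinant. Then $L'$ lies in a Galois extension $L/K$, with group $A\rtimes H$, such that $\Br(L/K)$ has an element of order $|A|$.
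\end{proposition}

\begin{proof}
Write $A=\ZZ/m\times\ZZ/n$ and apply Lemma \ref{chebotarev:lemma} to $L'/K$ with $D=1$. Let $t$ be a uniformizer of $K_v$ and let $s$ be a unit whose residue is not an $\ell$th power. By Lemma \ref{approximation:lemma}, with $E=K$, there is $\xi\in\H^1(K,A)$ whose image in
$$
\H^1(K_v,A)=K_v^\times/K_v^{\times m}\times K_v^\times/K_v^{\times n}
$$
is the pair formed by $s$ and $t$. These elements are independent modulo $\ell$th powers, and so $\xi$ maps $\Gamma_{K_v}\subseteq\Gamma_{L'}$ onto $A$. Put $L=L_\xi$. At the distinguished place of $L'=L^A$, the class $\delta_A(L)$ becomes $(s,t)_\ell$, which is nonzero. So Proposition \ref{transfer:prop} (b) applies.
\end{proof}

\subsection{Cyclic kernels}
In the next result, there is no condition on the determinant. As Example \ref{dihedral:example} suggests, the class $\xi$ must now satisfy a global condition.

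\begin{proposition}\label{cyclic:step}
Suppose that $A$ is cyclic of order $n>1$. Suppose also that a Sylow $\ell$-subgroup $Q$ of $H$ is cyclic, of order $m\geq1$, and acts trivially on $A$. Then $L'$ lies in a Galois extension $L/K$, with group $A\rtimes H$, such that $\Br(L/K)$ has an element of order $mn$.
\end{proposition}

\begin{proof}
Put $M=(L')^Q$ and let $\sigma$ generate $Q$. The group $H$ acts on $A$ through a quotient of order prime to $\ell$. We identify $A$ with the trivial $\Gamma_M$-module $\ZZ/n$.

Apply Lemma \ref{chebotarev:lemma} to $L'/K$ with $D=Q$. Let $w_0$ be the distinguished place of $M$, let $w_0'$ be the unique place of $L'$ above it, and let $t$ be a uniformizer of $K_v$. Then
$$
L'_{w_0'}=K_v(T),\qquad T^m=a,
$$
for a unit $a\in K_v$ whose residue is not an $\ell$th power. (If $m=1$, then we take $T=a$ to be any such unit.)

We begin by constructing an auxiliary field $E$. By weak approximation, there is $u\in L'^\times$ such that $u/T$ is an $n$th power in $L'_{w_0'}$, while $u$ is an $n$th power in every other completion of $L'$ above $v$. Put
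$$
z:=\sigma(u)/u.
$$
The automorphism $\sigma$ fixes $w_0'$ and permutes the other places above $v$. Also, $\sigma(T)/T$ lies in $k^\times$ and so is an $n$th power. Therefore $z$ is an $n$th power in $L'\otimes_KK_v$. The $n$th roots of $z$ in $L'\otimes_KR$, for varying $K$-algebras $R$, are the points of a finite \'etale $K$-scheme. We have just seen that this scheme has a $K_v$-point. Let $E$ be the residue field of its image. Then $E/K$ is finite and separable, $E$ embeds in $K_v$, and
\begin{equation}\label{z:power}
z\in(L'\otimes_KE)^{\times n}.
\end{equation}

Next, we construct $L$. By Lemma \ref{approximation:lemma}, there is $\gamma\in\H^1(E,A)$ such that $\xi:=\Cor_{E/K}\gamma$ maps to the class of $t$ in $\H^1(K_v,A)=K_v^\times/K_v^{\times n}$. Let $b\in M^\times$ represent the restriction of $\xi$ to $M$. Then $b/t$ is an $n$th power in $M_{w_0}$. Since $t$ remains a uniformizer at $w_0'$, the class $\xi$ maps $\Gamma_{L'}$ onto $A$. Put
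$$
L:=L_\xi=L'(b^{1/n}).
$$

Corestriction commutes with base change. So, modulo $n$th powers in $L'$, the element $b$ is the norm of some $g\in(L'\otimes_KE)^\times$. By the projection formula and \eqref{z:power},
$$
(z,b)_n=\Cor_{L'\otimes_KE/L'}\,(z,g)_n=0\quad\text{in }\Br(L').
$$
Since $\sigma(b)=b$, this means that $(u,b)_n\in\Br(L')$ is fixed by $\sigma$. The Hochschild--Serre spectral sequence gives an exact sequence
$$
\Br(M)\to\Br(L')^Q\to\H^3(Q,L'^\times).
$$
As $Q$ is cyclic, the last group is isomorphic to $\H^1(Q,L'^\times)=0$. Thus there is $\beta\in\Br(M)$ with
$$
\beta_{L'}=(u,b)_n.
$$
In particular, $L$ splits $\beta$. So $\alpha:=\Cor_{M/K}\beta$ lies in $\Br(L/K)$ and is killed by $[L:M]=mn$.

Finally, we compute $m\alpha$ over $K_v$. Let $w\neq w_0$ be a place of $M$ above $v$. By the choice of $u$, the class $\beta_{M_w}$ is split by a completion of $L'$, whose degree over $M_w$ divides $m$. Hence $m\beta_{M_w}=0$. On the other hand, over $K_v(T)$, equation \eqref{symbol:relation} gives
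$$
(a,t)_{mn}=(T,t)_n=(u,b)_n.
$$
So $\beta_{M_{w_0}}-(a,t)_{mn}$ is split by $K_v(T)$ and is therefore killed by $m$. It now follows from \eqref{corestriction:local} that
$$
(m\alpha)_{K_v}=m\,(a,t)_{mn}=(a,t)_n.
$$
This class has order $n$, by \eqref{symbol:order}. Since $m$ and $n$ are powers of $\ell$ and $n>1$, the class $\alpha$ has order $mn$.
\end{proof}

\section{Symmetric Hilbert modular surfaces and the groups $\PSL_2(p)$}

In this section, $k=\CC$.

\subsection{Reduction at a ramified prime}
Let $\mathcal{O}$ be the ring of integers of the real quadratic field of discriminant $d$, with conjugation $\lambda\mapsto\lambda'$. Let $\HH$ be the upper half plane. The group $\Lambda_d=\SL_2(\mathcal{O})/\{\pm1\}$ acts on $\HH^2$ through the two real embeddings of $\mathcal{O}$. The involution $\tau$ which exchanges the two factors satisfies $\tau B\tau=B'$ for $B\in\Lambda_d$. The \emph{symmetric Hilbert modular group}
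$$
\widetilde\Lambda_d:=\Lambda_d\rtimes\langle\tau\rangle
$$
acts faithfully and properly discontinuously on $\HH^2$. The quotients of $\HH^2$ by its subgroups of finite index are normal quasi-projective surfaces, and the natural maps between them are algebraic. We use the following known results.

\begin{theorem}\label{rational:theorem}
The surface $\HH^2/\widetilde\Lambda_d$ is rational in each of the following cases:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $d\equiv1\pmod 4$ is a prime, and either $d<193$ or $d\in\{197,229,269,293,317\}$;
\item $d=33$.
\end{enumerate}
\end{theorem}

Part (a) is proved by Hirzebruch in \cite[\S 5]{Hirzebruch}. For (b), the surface $\HH^2/\Lambda_{33}$ is rational, see \cite[\S 4]{Hirzebruch} and \cite{HZ}. Its quotient by $\tau$ is then rational by Castelnuovo's theorem.

Let $p$ be an odd prime which divides $d$ and let $\mathfrak{p}\subseteq\mathcal{O}$ be the prime above it. Then $\mathcal{O}/\mathfrak{p}=\FF_p$, and $\lambda'\equiv\lambda \pmod{\mathfrak{p}}$ for all $\lambda\in\mathcal{O}$. Consequently, reduction modulo $\mathfrak{p}$ extends to a homomorphism
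$$
\rho\colon\widetilde\Lambda_d\to\PSL_2(p),\qquad\rho(\tau)=1.
$$
It is surjective, because $\SL_2(\ZZ)$ maps onto $\SL_2(\FF_p)$.

\begin{lemma}\label{klein:lemma}
Suppose that $\lambda\lambda'=-1-c^2$ for some $\lambda\in\mathcal{O}$ and $c\in\ZZ$. Then $\widetilde\Lambda_d$ contains a Klein four-group $V$ on which $\rho$ is injective.
\end{lemma}

\begin{proof}
The matrices
$$
B_1=\begin{pmatrix}0&1\\-1&0\end{pmatrix}\quad\text{and}\quad
B_2=\begin{pmatrix}\lambda&c\\c&-\lambda'\end{pmatrix}
$$
have determinant one. They satisfy
$$
B_1B_1'=B_2B_2'=-1\quad\text{and}\quad
B_1B_2'=\begin{pmatrix}c&-\lambda\\-\lambda'&-c\end{pmatrix}.
$$
The last matrix has trace zero. So $g_1=B_1\tau$, $g_2=B_2\tau$ and $g_1g_2=B_1B_2'$ are involutions in $\widetilde\Lambda_d$. Their images under $\rho$ are represented by matrices of trace zero, since $\lambda-\lambda'\in\mathfrak{p}$. None of these images is trivial, and we take $V=\langle g_1,g_2\rangle$.
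\end{proof}

\subsection{Adequate extensions with group $\PSL_2(p)$}
The homomorphism $\rho$ gives an extension of $\CC(x,y)$, which we then pull back to $K$.

\begin{proposition}\label{psl:prop}
Let $p\in\mathcal{P}$ and let $K$ be the function field of a complex surface. Then $\PSL_2(p)$ is admissible over $K$.
\end{proposition}

\begin{proof}
If $p\equiv5\pmod 8$, then put $d=p$ and $c=0$, and let $\lambda$ be the fundamental unit. It has norm $-1$, since $p$ is a prime congruent to $1$ modulo $4$. If $p=11$, then put $d=33$, $c=1$ and $\lambda=(5+\sqrt{33})/2$, which has norm $-2$. In both cases, Theorem \ref{rational:theorem} and Lemma \ref{klein:lemma} apply. Let $K_0\subseteq L_0$ be the function fields of $\HH^2/\widetilde\Lambda_d$ and $\HH^2/\ker\rho$. Then $K_0\simeq\CC(\PP^2)$, and $L_0/K_0$ is Galois with group $G=\PSL_2(p)$. As $p\equiv\pm3\pmod 8$, the subgroup $P=\rho(V)$ is a Sylow $2$-subgroup of $G$.

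The finite group $V$ acts by isometries on $\HH^2$, which is complete, simply connected and nonpositively curved. So it fixes a point. In suitable local holomorphic coordinates $s,t$ at that point, it acts linearly and faithfully by $(s,t)\mapsto(\pm s,\pm t)$. Expanding meromorphic functions in these coordinates gives an equivariant embedding $L_0\hookrightarrow\CC((s))((t))$. Hence
$$
L_0^P\subseteq\Omega:=\CC((s^2))((t^2))\quad\text{and}\quad L_0\,\Omega=\Omega(s,t).
$$
It follows that $\delta_P(L_0)$ maps to $(s^2,t^2)_2\in\Br(\Omega)$, which is nonzero by \eqref{symbol:order}.

The rank two valuation ring of $\Omega$ is henselian with residue field $\CC$. Let $x_0\in\PP^2(\CC)$ be its centre. Let $X$ be a normal projective model of $K$ and choose a finite morphism $f\colon X\to\PP^2$. After composing $f$ with a general automorphism of $\PP^2$, we may assume that $f$ is \'etale above $x_0$, and that the branch curves of $f$ and of $L_0/K_0$ have no common component.

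We regard $K$ as an extension of $K_0$ through $f$. A common subextension of $K$ and $L_0$ is unramified along every curve of $\PP^2$. It is therefore trivial, by purity of the branch locus and because $\PP^2$ is simply connected. So $L:=L_0\otimes_{K_0}K$ is a field, and it is Galois over $K$ with group $G$. By Hensel's lemma, the embedding $K_0\hookrightarrow\Omega$ extends to $K$. We obtain an embedding of $L^P=L_0^P\otimes_{K_0}K$ in $\Omega$ which extends that of $L_0^P$. Hence $\delta_P(L)\neq0$.

The group $P$ is unimodular and the Sylow subgroups of $G$ of odd order are cyclic. So $L/K$ is adequate, by Proposition \ref{transfer:prop} and Lemma \ref{adequate:lemma}.
\end{proof}

\section{Groups with abelian Sylow subgroups and the proof of the main theorem}

\subsection{Structure of the groups}
If a finite group $N$ has abelian Sylow subgroups, then
\begin{equation}\label{centre:commutator}
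Z(N)\cap[N,N]=1.
\end{equation}
Indeed, the transfer to a Sylow $\ell$-subgroup $P$ sends a central element $g$ of order $\ell$ to $g^{[N:P]}\neq1$. The following lemma is a form of Taunt's splitting theorem \cite{Taunt}.

\begin{lemma}\label{taunt:lemma}
Let $O\neq1$ be a finite solvable group with abelian Sylow subgroups. Then $O=A\rtimes O_1$, where $A$ is a nontrivial abelian $\ell$-group for some $\ell$.
\end{lemma}

\begin{proof}
This is clear if $O$ is abelian. Otherwise, let $N$ be the last nonabelian term of the derived series, and let $A\neq1$ be the $\ell$-primary part of the abelian group $[N,N]$ for some $\ell$. Let $N_1\subseteq N$ be the preimage of the prime-to-$\ell$ part of $N/[N,N]$. Then $N_1$ is normal in $O$, and $A$ is its Sylow $\ell$-subgroup. By the Schur--Zassenhaus theorem, $N_1=A\rtimes B$ and all complements are conjugate. The Frattini argument gives $O=A\cdot N_O(B)$.

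An element of $A\cap N_O(B)$ centralizes $B$. It also centralizes a Sylow $\ell$-subgroup of $N$, as this subgroup is abelian and contains $A$. So it is central in $N$, and it is trivial by \eqref{centre:commutator}. We take $O_1=N_O(B)$.
\end{proof}

For nonsolvable groups, we use the Feit--Thompson theorem and Walter's theorem \cite{Walter}. Let $G$ have abelian Sylow $2$-subgroups and let $O(G)$ be its largest normal subgroup of odd order. Walter's theorem states that $G/O(G)$ has a normal subgroup of odd index which is a direct product of a $2$-group and of nonabelian simple groups. Each simple factor is $\PSL_2(2^f)$, or $\PSL_2(q)$ with $q\equiv\pm3\pmod 8$, or a group of Janko--Ree type. The groups of the last kind have Sylow $2$-subgroup $(\ZZ/2)^3$.

\begin{proposition}\label{nonsolvable:structure}
Let $G$ be a nonsolvable finite group whose Sylow subgroups are abelian of rank at most two. Then $G\simeq\PSL_2(p)\times O(G)$ for a prime $p\geq5$ with $p\equiv\pm3\pmod 8$.
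\end{proposition}

\begin{proof}
Each simple group in Walter's list has $2$-rank at least two. So the normal subgroup in his theorem is a single simple group $S$ of $2$-rank two. As $\PSL_2(4)\simeq\PSL_2(5)$, we have $S\simeq\PSL_2(q)$ with $q=p^f\equiv\pm3\pmod8$. Then $f$ is odd, and the condition on the Sylow $p$-subgroups gives $f=1$. The centralizer of $S$ in $G/O(G)$ is a normal subgroup of odd order, and so it is trivial. Since $\operatorname{Out}(S)$ has order two, we obtain $G/O(G)=S$.

Let $G_\infty$ be the last term of the derived series of $G$. It is perfect and maps onto $S$. A chief factor of $G_\infty$ inside $G_\infty\cap O(G)$ is a vector space of dimension at most two over $\FF_\ell$, for an odd prime $\ell$. The group $G_\infty$ acts on it through a perfect subgroup of $\SL_2(\FF_\ell)$. This subgroup has abelian Sylow $2$-subgroups and at most one involution. Its Sylow $2$-subgroups are therefore cyclic, so it is solvable, and hence trivial.

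Thus $G_\infty\cap O(G)$ lies in the hypercentre of $G_\infty$. By Gr\"un's lemma, the hypercentre of a perfect group is its centre. The centre is trivial by \eqref{centre:commutator}. It follows that $G_\infty\simeq S$ and $G=G_\infty\times O(G)$.
\end{proof}

\subsection{Conclusion of the proofs}
We now combine the results above.

\begin{proof}[Proof of Theorem \ref{main:theorem}]
By Proposition \ref{nonsolvable:structure} and hypothesis (b), we have $G=S\times O$, where $O$ is solvable and $S$ is trivial or equal to $\PSL_2(p)$ with $p\in\mathcal{P}$. We use induction on $|O|$. If $O=1$, then either $G$ is trivial or Proposition \ref{psl:prop} applies. Otherwise, Lemma \ref{taunt:lemma} gives
$$
G=A\rtimes H,\qquad H=S\times O_1,
$$
where $A$ is a nontrivial abelian $\ell$-group. Let $Q$ be a Sylow $\ell$-subgroup of $H$. Then $AQ$ is a Sylow subgroup of $G$. So $AQ=A\times Q$, and this group has rank at most two. Thus $Q$ is cyclic and acts trivially on $A$. If $A$ has rank two, then $Q=1$.

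Suppose that $A$ has rank two and is reducible. By Maschke's theorem, $A/\ell A$ is the sum of two characters $H\to\FF_\ell^\times$. Lift them to characters with values in $\ZZ_\ell^\times$, of order prime to $\ell$, and consider the associated idempotents of $\ZZ_\ell[H]$. If the characters are distinct, then these idempotents split $A$ into two cyclic $H$-stable factors. If they are equal, then $H$ acts on $A$ by scalars. In both cases, $A=A_1\times A_2$ with $A_1$ and $A_2$ cyclic and normal in $G$. We then replace $A$ by $A_1$ and $O_1$ by $A_2\rtimes O_1$. In view of hypothesis (a), we may therefore assume that $A$ is either cyclic or a unimodular Sylow subgroup of $G$.

A noncyclic Sylow subgroup $P$ of $H$ has order prime to $\ell$. So it is a Sylow subgroup of $G$, and $N_H(P)\subseteq N_G(P)$. Hence $H$ satisfies the hypotheses of the theorem. By induction, there is an adequate Galois extension $L'/K$ with group $H$. By Proposition \ref{cyclic:step} or Proposition \ref{unimodular:step}, it lies in a Galois extension $L/K$ with group $G$ such that $\Br(L/K)$ has an element of order $|G|_\ell$. For each prime $q\neq\ell$, the subgroup $\Br(L'/K)\subseteq\Br(L/K)$ has an element of order $|H|_q=|G|_q$, by Lemma \ref{adequate:lemma}. The same lemma now shows that $L/K$ is adequate.
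\end{proof}

\begin{proof}[Proof of Corollary \ref{simple:corollary}]
The first assertion follows from Theorem \ref{HHK:theorem} and Proposition \ref{nonsolvable:structure}. The second is a case of Proposition \ref{psl:prop}.
\end{proof}

\end{document}
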